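# A short proof of the local $\mathfrak{gl}_{1|1}$-action on odd Khovanov homology

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ebert and Schelstraete constructed an action of $\mathfrak{gl}_{1|1}$ on super $\mathfrak{gl}_2$-foams and on the odd Khovanov complex of a marked tangle. We give a shorter proof of their theorem. One odd generator acts by a commutator with a sum of dots. The other gives a projection that makes local homotopy equivalences equivariant, so no Reidemeister move has to be examined. A single mapping cone moves a marking past a crossing.

## 1 Introduction

### 1.1 Overview

Odd Khovanov homology was introduced by Ozsváth, Rasmussen and Szabó [ORS]. Schelstraete and Vaz [SV] extended it to tangles using a super-2-category $\mathbf{SFoam}$ of foams, which has a variant $\mathbf{SFoam}'$ [Sc]. Ebert and Schelstraete [ES] equipped this construction with a $\mathfrak{gl}_{1|1}$-action that depends on markings of the tangle. Their framework follows Khovanov and Rozansky [KR] and Qi, Robert, Sussan and Wagner [QRSW]. For links, part of the action is the dot action studied by Manion [Ma] and by Migdail and Wehrli [MW].

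The proof in [ES] checks each derivation against the foam relations and develops a theory of flat twists. It then lifts the Reidemeister equivalences one at a time. To slide a marking, it resolves the marking on each side of the crossing and compares the two resolutions. We replace these steps by three observations.

1. The generator $f$ is an inner derivation, and $h_1,h_2$ measure degrees. This defines the twisted and untwisted actions at once.
2. If $x$ is the dot at an endpoint, then $F\mapsto F-x\,e(F)$ is a functor. It fixes the differentials and takes values in the kernel of $e$.
3. The two marked versions of a crossing receive equivariant homotopy equivalences from one mapping cone.

The splitting behind (2) goes back to Shumakovitch [Sh]; see also [Wa], and [Co] for a multiplicative version on arc algebras in characteristic 2. Here it is used to make equivariance automatic. In (3), the auxiliary marked circle is taken from [ES], and the homotopy is the usual reversed saddle [HN, Ma, MW]. Signs are handled by parity shifts as in [BE]. The reflection relating the two foam categories is in the spirit of the comparison of types X and Y in [Pu].

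The only input we quote is the ordinary invariance of the complex of [SV] (Theorem 3.3). It involves neither an action nor markings, and [ES] builds on it too. From [ES] we use definitions, but no results.

### 1.2 Results

Let $\Bbbk$ be a commutative ring containing $\frac12$. The super Lie algebra $\mathfrak g=\mathfrak{gl}_{1|1}$ has even basis vectors $h_1,h_2$ and odd basis vectors $e,f$. Its nonzero brackets are
$$[e,f]=h_1+h_2,\qquad [h_1,e]=e=-[h_2,e],\qquad [h_2,f]=f=-[h_1,f].$$
A *marking* is a point on a strand, labelled by $\omega=(\alpha,\beta_1,\beta_2)\in\Bbbk^3$ with $\alpha=\beta_1+\beta_2$. We prove the main theorem of [ES].

**Theorem A.**

(i) *There is an action of $\mathfrak g$ by derivations on $\mathbf{SFoam}$ which vanishes on foam crossings and is given on the other generators by the table below. There, $x$ is the dot next to the split that is created or removed.*

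| | dot | cup | zip | cap | unzip |
|---|---|---|---|---|---|
| $f$ | $0$ | $x\circ\mathrm{cup}$ | $x\circ\mathrm{zip}$ | $-\mathrm{cap}\circ x$ | $\mathrm{unzip}\circ x$ |
| $e$ | $\mathrm{id}$ | $0$ | $0$ | $0$ | $0$ |
| $h_1$ | $-\mathrm{dot}$ | $\mathrm{cup}$ | $0$ | $0$ | $-\mathrm{unzip}$ |
| $h_2$ | $\mathrm{dot}$ | $0$ | $\mathrm{zip}$ | $-\mathrm{cap}$ | $0$ |

(ii) *The action extends to the odd Khovanov complex $\mathrm{OKh}(D)$ of any marked oriented tangle diagram $D$, and to its homology.*

(iii) *Up to isomorphism in the relative homotopy category, $\mathrm{OKh}(D)$ does not depend on the web presenting $D$. It is invariant under all moves not involving the markings, and under sliding markings along strands between crossings.*

(iv) *Let $o,o'$ be the ends of the overstrand of a crossing, and $u,u'$ those of the understrand. Then $\mathrm{OKh}(D)$ is also invariant under the replacements*
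$$(\omega\text{ at }o)\leftrightarrow(\omega\text{ at }o'),\qquad (\omega\text{ at }u)\leftrightarrow(-\omega\text{ at }u',\ 2\omega\text{ at }o).$$
*After forgetting the action, these isomorphisms are homotopic to the identity.*

*The same holds for $\mathbf{SFoam}'$, with overstrand and understrand exchanged.*

The subalgebra $\mathfrak{sl}_{1|1}=\langle e,f,h_1+h_2\rangle$ only sees the sums $\beta_1+\beta_2$. For this subalgebra, the proof works without inverting $2$.

### 1.3 Organization

Section 2 proves (i), and Section 3 proves (ii)–(iv). We do not revisit the comparison with [ORS] or the pretzel link computation, which are separate results of [ES].

## 2 The action on super $\mathfrak{gl}_2$-foams

### 2.1 Review of super foams

We recall the presentation from [SV] and [ES, §2.2]. Set $\epsilon=1$ for $\mathbf{SFoam}$ and $\epsilon=-1$ for $\mathbf{SFoam}'$.

An object is a column of thin and double points filling the positions $1,\dots,n$ from bottom to top. A double point fills two positions. The 1-morphisms are *webs*, read from right to left. They are generated by the merge $M_i$, which joins thin strands at positions $i,i+1$ into a double line, and by the opposite split $S_i$. The 2-morphisms are *foams*. Their generators and $\mathbb Z^2$-degrees are:

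| generator | degree $(a,b)$ |
|---|---|
| the dot $x_i\colon 1\to1$ at a thin position $i$ | $(1,1)$ |
| $\mathrm{cup}_i\colon 1\to M_iS_i$ | $(0,-1)$ |
| $\mathrm{cap}_i\colon M_iS_i\to1$ | $(-1,0)$ |
| $\mathrm{zip}_i\colon 1\to S_iM_i$ | $(1,0)$ |
| $\mathrm{unzip}_i\colon S_iM_i\to 1$ | $(0,1)$ |
| foam crossings, exchanging vertices of indices $i,j$ with $\lvert i-j\rvert>1$ | $(0,0)$ |

The parity $|F|$ of a foam is $b\bmod 2$. Juxtaposition with a web denotes horizontal composition, and juxtaposition of two foams denotes vertical composition. For $F\colon U\to U'$ and $G\colon V\to V'$, the interchange law reads
$$(FV')(UG)=(-1)^{|F||G|}(U'G)(FV).$$
The relations are as follows, where omitted indices equal $i$.

- **(F1)** The braid-like and pitchfork relations for foam crossings. We only need that each equates two dot-free diagrams of the same degree, and is imposed for all admissible indices.
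- **(F2)** $(\mathrm{cap}\,M)(M\,\mathrm{zip})=1$, $\ (S\,\mathrm{cap})(\mathrm{zip}\,S)=1$, $\ (\mathrm{unzip}\,S)(S\,\mathrm{cup})=1$, $\ (M\,\mathrm{unzip})(\mathrm{cup}\,M)=-1$.
- **(F3)** $x_i^2=0$, $\ x_iS_i=x_{i+1}S_i$, and $x_jS_i=S_ix_j$ for $j\ne i,i+1$.
- **(F4)** With $y=Mx_iS$ the dot on the circle,
$$\mathrm{cap}\,\mathrm{cup}=0,\qquad \mathrm{cap}\,y\,\mathrm{cup}=1,\qquad y\,\mathrm{cup}\,\mathrm{cap}+\mathrm{cup}\,\mathrm{cap}\,y=1.$$
- **(F5)** $\mathrm{unzip}\,\mathrm{zip}=\epsilon(x_i-x_{i+1})$.
- **(F6)** $u_{i,i+1}v_{i,i+1}=\epsilon$, where $u_{i,j}=(M_i\,\mathrm{zip}_j\,S_i)\,\mathrm{cup}_i$ and $v_{i,j}=\mathrm{cap}_i\,(M_i\,\mathrm{unzip}_j\,S_i)$.

By (F2), the sliding rules in (F3) hold for merges too. So a point $m$ on a thin edge of $W$ defines a dot $x_m\in\mathrm{End}(W)$, which depends only on the component of $m$ once the double lines are erased. By interchange and (F3):

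- every linear combination of dots on $W$ squares to zero;
- if $m$ is an endpoint, then $x_mF=(-1)^{|F|}Fx_m$ for every foam $F$.

Let $s(W)$ be the number of splits in $W$. For a foam $W\to W'$, write $\Delta$ for the value of a quantity on $W'$ minus its value on $W$. Inspecting the generators gives
$$a-b=\Delta s.\tag{2.1}$$

**Lemma 2.1.**

(a) *We have $\mathrm{zip}\,\mathrm{unzip}=SMx_i-x_iSM$.*

(b) *Reversing the order of the positions defines a degree-preserving isomorphism $\mathbf{SFoam}\cong\mathbf{SFoam}'$.*

*Proof.* (a) By interchange, $\mathrm{zip}\,\mathrm{unzip}=(\mathrm{unzip}\,SM)(SM\,\mathrm{zip})$. Insert the last relation of (F4) in the intermediate web $S(MS)M$, and straighten both terms with (F2). The upper dot passes the odd unzip and gives $-x_iSM$. The lower dot passes the even zip and gives $SMx_i$.

(b) The reflection preserves (F1)–(F4) and changes the sign in (F5). For (F6), put $u'=u_{i+1,i}$ and $v'=v_{i+1,i}$. We must show that $u'v'=-\epsilon$.

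Let $u=u_{i,i+1}$, $v=v_{i,i+1}$, $E=M_{i+1}S_i$ and $E'=M_iS_{i+1}$. The first and third relations of (F2) give $(v'E)(Eu)=1$ and $(vE')(E'u')=1$. Since $u'$ and $v'$ are odd, interchange and (F6) give
$$u'v'=-(v'EE')(EE'u')=-\epsilon\,(v'EE')(EuE')(EvE')(EE'u')=-\epsilon.\qquad\square$$

### 2.2 Derivations and twists

A *derivation* is a homogeneous linear operator $g$ on foams which commutes with horizontal composition by webs and satisfies
$$g(FG)=g(F)G+(-1)^{|g||F|}Fg(G).$$
This rule respects the interchange law. Hence values on the generators define a derivation as soon as they respect (F1)–(F6).

**Lemma 2.2.** *There is a derivation $e$ of degree $(-1,-1)$ which sends each dot to the identity and kills the other generators. It satisfies $e^2=0$.*

*Proof.* Only relations containing dots need checking. We have $e(x_i^2)=x_i-x_i=0$. The other relations of (F3) become $1=1$, and (F5) becomes $0=\epsilon(1-1)$. In (F4), the second relation becomes the first. The third becomes $\mathrm{cup}\,\mathrm{cap}-\mathrm{cup}\,\mathrm{cap}=0$, because $\mathrm{cup}\,\mathrm{cap}$ is odd. Finally, $e^2$ is a derivation that kills all generators. $\square$

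A *marked web* is a web with finitely many markings $m$ on its thin edges, labelled $(\alpha^m,\beta_1^m,\beta_2^m)$. A foam between marked webs is a foam between the underlying webs. Put
$$z_W=\sum_{\text{splits }t}x_t+\sum_m\alpha^mx_m,\qquad \beta_j(W)=\sum_m\beta_j^m,$$
where $x_t$ is the dot on either thin edge at $t$. For $F\colon W\to W'$ of degree $(a,b)$, define
$$f(F)=z_{W'}F-(-1)^{|F|}Fz_W,\qquad h_1(F)=(\Delta\beta_1-b)F,\qquad h_2(F)=(\Delta\beta_2+a)F.\tag{2.2}$$

**Proposition 2.3.** *The operators $e,f,h_1,h_2$ define an action of $\mathfrak g$ by derivations on foams between marked webs. In the absence of markings, it has the values listed in Theorem A(i).*

*Proof.* The $h_j$ are derivations because degrees and the $\beta_j$ are additive. The operator $f$ is a supercommutator, so it satisfies the Leibniz rule. Moreover $f(UFV)=Uf(F)V$, because dots on the webs $U$ and $V$ supercommute with $UFV$.

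The $h_j$ commute. Their brackets with $e$ and $f$ follow from the degrees $(-1,-1)$ and $(1,1)$ of these operators. Since $z_W^2=0$, we have $f^2=0$. As $e(z_W)$ is the scalar $s(W)+\beta_1(W)+\beta_2(W)$, equation (2.1) gives
$$(ef+fe)(F)=e(z_{W'})F-Fe(z_W)=(a-b+\Delta\beta_1+\Delta\beta_2)F=(h_1+h_2)(F).$$

The table is read off from (2.2). For a foam crossing, the dots of the splits slide to the same left endpoints in the source and in the target, so $f$ kills it. $\square$

This proves Theorem A(i). The terms of (2.2) that come from markings are exactly the twists of [ES, §2.4]. A foam is *equivariant* if $\mathfrak g$ kills it.

### 2.3 A criterion for equivariance

In the tangle complexes of [ES], every split carries the marking $(-1,-\frac12,-\frac12)$ on an adjacent thin edge. A quantum shift $\{k\}$, with $k\in\mathbb Z$, counts as a marking $(0,-\frac k2,\frac k2)$ whose position is irrelevant.

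From now on all webs carry these standard markings, and the word "marking" refers only to additional ones. The standard markings cancel the first sum in $z_W$, leaving
$$z_W=\sum_m\alpha^mx_m.$$
In particular, *$f$ kills every foam between unmarked webs.*

A foam $W\{k\}\to W'\{k'\}$ has *quantum degree zero* if $a+b+\Delta k=0$. Put $p(W\{k\})=\lfloor (k+s(W))/2\rfloor$.

**Lemma 2.4.** *Let $F\colon W\{k\}\to W'\{k'\}$ have quantum degree zero.*

(a) *We have $|F|\equiv\Delta p\pmod 2$.*

(b) *Suppose that the labels of the markings have the same sum on $W$ and on $W'$. Then $F$ is equivariant if and only if $e(F)=f(F)=0$.*

*Proof.* By (2.1), $b=-\frac12(\Delta s+\Delta k)$ and $a=\frac12(\Delta s-\Delta k)$. The first equality gives (a). Under the hypothesis of (b), the two equalities say that $b=\Delta\beta_1$ and $a=-\Delta\beta_2$. So $h_1$ and $h_2$ kill $F$. $\square$

## 3 The local action on odd Khovanov homology

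### 3.1 Equivariant complexes

We consider bounded complexes of formal direct sums of shifted marked webs. Differentials, chain maps and homotopies are matrices of foams of quantum degree zero. A complex is *equivariant* if its differential is.

The *relative homotopy category* is obtained from equivariant complexes and equivariant chain maps by inverting those maps that are homotopy equivalences. Their homotopy inverses need not be equivariant. We write $\simeq^{\mathfrak g}$ for isomorphism in this category.

As in [ES], a complex is identified with the result of adding a double line at the top or bottom. It is also identified with its composite with a *mixed crossing* $M_{i+1}S_i$ or $M_iS_{i+1}$, which moves a double endpoint past a thin one.

Homology is taken after applying $\mathrm{Hom}(V,-)$ for a web $V$, where $\mathrm{Hom}$ includes foams of all degrees. For links, $V$ is the empty web. Let $e$ and $f$ act on $\mathrm{Hom}(V,W)$ with the additional sign $(-1)^{p(W)}$. This is again a $\mathfrak g$-action. By Lemma 2.4(a), equivariant foams of quantum degree zero induce maps that commute with it. Hence the homology of an equivariant complex is a $\mathfrak g$-module, and it is invariant under $\simeq^{\mathfrak g}$.

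For $F\colon U\to U'$ and $G\colon V\to V'$ of quantum degree zero, set
$$F\boxtimes G=(-1)^{p(U)|G|}(FV')(UG).$$
By Lemma 2.4(a), this sign cancels the one in the interchange law. So $\boxtimes$ is an ordinary additive bifunctor, and it preserves equivariance. Taking total complexes gives the following.

**Lemma 3.1.** *The product $\boxtimes$ preserves equivariant complexes, equivariant chain maps and homotopy equivalences. In particular, it respects $\simeq^{\mathfrak g}$ in each variable.* $\square$

### 3.2 The complex of a marked tangle

A *tangled web* is a web in which adjacent thin strands may also cross. Erasing its double lines gives the sliced tangle diagram that it presents.

**Definition 3.2** ([SV, ES]). To a crossing we assign the following complex, in homological degrees $-1$ and $0$:
$$1\{1\}\xrightarrow{\ \mathrm{zip}\ }SM\quad\text{if the overstrand joins bottom right to top left,}$$
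$$SM\{1\}\xrightarrow{\ \mathrm{unzip}\ }1\quad\text{if the overstrand joins top right to bottom left.}$$
A crossingless marked web is a complex concentrated in degree zero. Let $D$ be a marked tangled web presenting an oriented diagram with $N_+$ positive and $N_-$ negative crossings. Then $\mathrm{OKh}(D)$ is the $\boxtimes$-product of its slices, shifted by $\{N_--2N_+\}$ and raised by $N_+$ in homological degree.

Another bracketing of the product, or the graded Koszul rule of [SV, ES], gives the same cube of resolutions with other signs on its edges. In each case the product of the signs around a face is prescribed by the interchange law. Two choices thus differ by a 1-cocycle on the cube, which is a coboundary. So signs on the vertices identify the complexes equivariantly.

*Proof of Theorem A(ii).* The derivation $e$ kills zip and unzip. So does $f$, since the resolutions of a single crossing are unmarked. By Lemmas 2.4(b) and 3.1, $\mathrm{OKh}(D)$ is equivariant. $\square$

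### 3.3 Invariance under moves

We quote the following non-equivariant result.

**Theorem 3.3** (Schelstraete–Vaz [SV, §3]). *Let $T,T'$ be unmarked tangled webs with the same endpoints, presenting isotopic oriented tangles. Then, after adding double lines if necessary, $\mathrm{OKh}(T)$ and $\mathrm{OKh}(T')$ are homotopy equivalent complexes over $\mathbf{SFoam}$.*

In [SV], double lines are moved to the top between slices. This is no restriction, because crossingless webs with the same endpoints and isotopic underlying diagrams are isomorphic, and a double line passes a crossing by two pitchfork isomorphisms [SV, Lemmas 2.13 and 3.8].

The theorem also holds over $\mathbf{SFoam}'$. Indeed, the isomorphism of Lemma 2.1(b) carries the complex of a tangle to the complex of its half-turn about the horizontal axis. This half-turn preserves isotopy and the signs of crossings.

**Lemma 3.4** (automatic equivariance). *Let $A,B$ be equivariant complexes of unmarked webs having a thin endpoint. If $A$ and $B$ are homotopy equivalent, then there is a homotopy equivalence between them whose chain maps and homotopies are all equivariant.*

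*Proof.* Let $x$ be the dot at that endpoint, and put
$$\overline F=F-x\,e(F).$$
This operation is linear and preserves degrees. It fixes every foam killed by $e$, including the identities and the differentials of $A$ and $B$. Since $x$ supercommutes with all foams and $x^2=0$, we have
$$\overline F\,\overline G=FG-x\big(e(F)G+(-1)^{|F|}Fe(G)\big)=\overline{FG}.$$
Applying the operation to all the data of a homotopy equivalence therefore gives another homotopy equivalence between $A$ and $B$. Now
$$e(\overline F)=e(F)-e(F)+x\,e^2(F)=0,$$
and $f(\overline F)=0$ because there are no markings. Lemma 2.4(b) finishes the proof. $\square$

*Proof of Theorem A(iii).* Sliding a marking along a strand between crossings changes neither $z_W$ nor $\beta_j(W)$, for any resolution $W$. So it does not change the action.

Now let $D,D'$ present sliced diagrams that are equal, or that differ by one elementary planar isotopy or Reidemeister move not involving the markings. Slide the markings out of the vertical strip containing the move. We can then write
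$$D=T_1\cdots T_k,\qquad D'=T_1'\cdots T_k',$$
with all markings on the cuts. Here $T_j$ and $T_j'$ present either the same elementary tangle or the two sides of the move. Unless the diagram is empty, each piece has a thin endpoint.

After adding double lines, choose composites of mixed crossings $P_0,\dots,P_k$ leading from the cuts of $D$, including its two ends, to those of $D'$. Theorem 3.3 and Lemma 3.4 give
$$\mathrm{OKh}(P_{j-1}T_j)\simeq^{\mathfrak g}\mathrm{OKh}(T_j'P_j).$$
Markings slide along the thin strands of each $P_j$. Lemma 3.1 thus yields $\mathrm{OKh}(P_0D)\simeq^{\mathfrak g}\mathrm{OKh}(D'P_k)$, which is the claim. $\square$

### 3.4 Sliding a marking past a crossing

Let $(C,d)$ be the complex of an unmarked crossing at positions $i,i+1$. Let $l$ and $r$ be the left and right ends of its overstrand if $\epsilon=1$, and of its understrand if $\epsilon=-1$. For $m\in\{l,r\}$, let $C_m$ be $C$ with the marking $\omega=(\alpha,\beta_1,\beta_2)$ at $m$.

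**Lemma 3.5.** *There is an isomorphism $C_l\simeq^{\mathfrak g}C_r$ which is homotopic to the identity once the action is forgotten.*

*Proof.* **The reversed saddle.** Let $H$ be the unzip if $d$ is the zip, and the zip if $d$ is the unzip. Let $\sigma$ act by $1$ on the term $SM$ of $C$ and by $(-1)^{|d|}$ on the identity web, so that $\sigma d=(-1)^{|d|}d\sigma$. We claim that
$$dH+Hd=\sigma(x_r-x_l),\qquad (x_r-x_l)H=0.\tag{3.1}$$
On $SM$, the first identity is Lemma 2.1(a). On the identity web, Definition 3.2 gives $x_r-x_l=\epsilon(-1)^{|d|}(x_i-x_{i+1})$, and the identity is (F5).

For the second identity, recall that endpoint dots supercommute with $H$. So the difference of two such dots kills $H$ if it vanishes on either resolution. The two resolutions together connect all four ends, which proves the claim.

View $H$ as a map $C_r\{2\}\to C_l$ of homological degree $-1$. It has quantum degree zero, and it satisfies $e(H)=0$ and $f(H)=\alpha(x_l-x_r)H=0$. Hence it is equivariant.

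**The marked circle.** Add a double line at the bottom and put $C_\circ=(C\,M_1S_1)\{1\}$, with the marking $\omega$ on the circle $M_1S_1$. Let $y$ be the dot on this circle. Using its cup and cap, define
$$\begin{aligned}
j&=(y-x_r)\,\mathrm{cup}\colon C_r\{2\}\to C_\circ,\\
\pi_m&=\sigma\,\mathrm{cap}\,(y-x_m)\colon C_\circ\to C_m,\\
\iota&=\mathrm{cup}\,\sigma\colon C\to C_\circ.
\end{aligned}$$
All three have quantum degree zero. They are chain maps by interchange, since $j$ is even and the odd maps $\pi_m$ and $\iota$ contain the factor $\sigma$.

The maps $j$ and $\pi_m$ are equivariant by Lemma 2.4(b). Indeed, $e(y-x_m)=0$, while $(y-x_m)^2=0$ gives
$$f(j)=\alpha(y-x_r)j=0,\qquad f(\pi_m)=\alpha\,\pi_m(y-x_m)=0.$$
From (F4) we get
$$\pi_m\iota=1,\qquad \pi_mj=\pi_m(x_m-x_r)\,\mathrm{cup}=\sigma(x_r-x_m).\tag{3.2}$$

**The cone.** Let $R$ be the mapping cone of $j$:
$$R^t=C_r^{t+1}\{2\}\oplus C_\circ^t,\qquad d_R=\begin{pmatrix}-d&0\\ j&d\end{pmatrix}.$$
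It is a bounded equivariant complex. By (3.1) and (3.2), $\pi_lj=dH+Hd$ and $\pi_rj=0$. Therefore
$$C_l\xleftarrow{\ (H,\ \pi_l)\ }R\xrightarrow{\ (0,\ \pi_r)\ }C_r\tag{3.3}$$
are equivariant chain maps.

Now forget the action. By (F4), the row $(y\,\mathrm{cup},\ \mathrm{cup})$ is invertible, and its inverse is the column with entries $\mathrm{cap}$ and $\mathrm{cap}\,y$. Since $j=y\,\mathrm{cup}+\mathrm{cup}\,x_r$, the chain map $(j,\iota)\colon C\{2\}\oplus C\to C_\circ$ is invertible too. Hence
$$R\cong\mathrm{Cone}(\mathrm{id}_{C\{2\}})\oplus C,$$
and $\iota\colon C\to R$ is a homotopy equivalence. By (3.2), both arrows in (3.3) are left inverse to $\iota$. So both are homotopy equivalences, and the resulting map $C\to C$ is homotopic to the identity. $\square$

*Proof of Theorem A(iv).* Take $\epsilon=1$. The first replacement follows from Lemmas 3.5 and 3.1.

For the second, note that $x_u+x_{u'}=x_o+x_{o'}$ on both resolutions of the crossing. So the marking $\omega$ at $u$ defines exactly the same action as the three markings $-\omega$ at $u'$, $\omega$ at $o$ and $\omega$ at $o'$. Now slide the last of these to $o$.

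For $\epsilon=-1$, the same argument applies with the two strands exchanged. This completes the proof of Theorem A. $\square$

**Remark 3.6.** The argument in [ES, §3.4] uses the cone of $y-x_m\colon C_\circ\{2\}\to C_\circ$ for each end $m$. Its graded Euler characteristic is $1-q^4$ times that of $C$, so it appears that this resolution must be continued indefinitely to give a homotopy equivalence. Taking $C_r\{2\}$ as the source of $j$ avoids this issue.
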